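\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}

\title{A Short Proof of the Structure Theorem for Sets with the
Fewest 3-Term Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ have the fewest $3$-term arithmetic progressions among the subsets
of ${\mathbb Z}/q{\mathbb Z}$ of density at least $\rho$. Under a conjecture
on primes in short intervals, Croot showed, for certain small $\rho$ and
infinitely many primes $q$, that $S$ is nearly invariant under translation
by each term of a progression of length $q^d$. We give a short proof that
needs no conjecture, applies to every density and every large prime, and
allows an arbitrarily small error.

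The proof studies the average of $S$ and a single translate of $S$. It uses
only Parseval's identity, the pigeonhole principle, and the mean and
variance of one random set. Even the theorem of Roth and Varnavides is
proved along the way.
\end{abstract}

\section{Introduction}

Throughout, $q\geq 7$ is a prime and $G={\mathbb Z}/q{\mathbb Z}$. The
density of a set $S\subseteq G$ is $|S|/q$. A progression is one of the
$q^2$ triples $(x-y,x,x+y)$ with $x,y\in G$, and it is trivial when $y=0$.
For $f:G\to[0,1]$ put
$$
\mu_q(f)\ =\ \frac1{q^2}\sum_{x,y\in G} f(x-y)f(x)f(x+y),
$$
and write $\mu_q(S)=\mu_q(1_S)$. K. F. Roth \cite{roth} showed that sets of
positive density contain non-trivial progressions when $q$ is large, and
P. Varnavides \cite{varnavides} deduced that they contain many:

\begin{theorem} {\bf (Roth, Varnavides)} \label{varnavides_theorem}
For every $\rho>0$ there is a number $\kappa(\rho)>0$, independent of $q$,
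such that $\mu_q(S)\geq\kappa(\rho)$ whenever $S\subseteq G$ and
$|S|\geq\rho q$.
\end{theorem}

For $0<\rho<1$ let
$$
r_q(\rho)\ =\ \min\{\mu_q(S)\ :\ S\subseteq G,\ |S|\geq\rho q\},
$$
and call a set attaining this minimum {\it critical} for $\rho$. The main
theorem of \cite{croot03} says that critical sets can be translated a long
way without changing much:

\begin{theorem} {\bf (E. Croot)} \label{croot_theorem}
Suppose that, for each $\theta>0$, there is a prime in $[x,x+x^\theta]$ for
all large $x$. Given $0<\rho_0<1$, one can then find $0<\rho_1<\rho_0$,
$0<d<1$ and infinitely many primes $q$ for which every set $S$ critical for
$\rho_1$ admits an integer $1\leq b\leq q-1$ with
$$
|S\cap(S+jb)|\ \geq\ |S|\left(1-O\left(\frac1{|\log\rho_1|}\right)\right)
\quad\text{for all }0\leq j\leq q^d.
$$
The implied constant is absolute.
\end{theorem}

Our purpose is to give a simple proof of this. The argument yields the
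following stronger statement.

\begin{theorem} \label{main_theorem}
Let $0<\rho<1$ and $0<\epsilon<1$. There are numbers $0<d<1$ and $q_0$,
depending only on $\rho$ and $\epsilon$, such that for every prime $q>q_0$
and every set $S$ critical for $\rho$, some integer $1\leq b\leq q-1$
satisfies
$$
|S\cap(S+jb)|\ >\ (1-\epsilon)|S|\quad\text{for all }0\leq j\leq q^d.
$$
\end{theorem}

Taking any $\rho=\rho_1<\min(\rho_0,1/3)$ and $\epsilon=1/|\log\rho_1|$
gives Theorem \ref{croot_theorem}, with implied constant $1$ and without
the hypothesis on primes. Taking $\epsilon=\rho$ gives Conjecture 1 of
\cite{croot03}.
\bigskip

The proof in \cite{croot03} transfers $S$ to a second prime modulus very
near $q/2$. This calls for estimates of exponential sums between the points
$a/q$, and for a density $\rho_1$ selected by means of Behrend's
construction. Croot later showed that critical sets contain long
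progressions \cite{croot04}, and that their analogues in ${\mathbb F}_p^n$
are nearly unions of cosets of a large subspace \cite{croot10}.

The closest earlier work is \cite{croot07}. It shows that a {\it function}
$f:G\to[0,1]$ minimizing $\mu_q(f)$ at a given density is close to its
convolution with a Bohr set. The convolution is rescaled and randomly
perturbed on the set where it is bounded away from $0$ and $1$, and that set
is then shown to be small using Bourgain's form of Roth's theorem and
Varnavides's averaging. Theorem \ref{croot_theorem} is not stated there.
Still, that method, together with the lemma in \cite{croot04} that rounds
functions to sets by Hoeffding's inequality, is the simplest earlier route
we know to results of this kind. We owe to it the strategy of smoothing and
then perturbing.
\bigskip

Our simplification is to smooth with just two translates, that is, to use
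$$
g\ =\ \frac{1_S+1_{S+t}}2 .
$$
For many $t$, including all terms of a long progression, $\mu_q(g)$ is at
most slightly larger than $\mu_q(S)$. Now $g$ takes only the values $0$,
$1/2$ and $1$, and it equals $1/2$ exactly on the symmetric difference
$D=S\triangle(S+t)$, the set that we wish to prove small. We decide the
points of $D$ by fair coins that are pairwise independent but biased against
progressions. The result is a set of about $|S|$ elements whose expected
value of $\mu_q$ is about $\mu_q(g)-\mu_q(D)/256$. As $S$ is critical,
$\mu_q(D)$ must be small, and so $D$ is small by Theorem
\ref{varnavides_theorem}.

Thus there is no second modulus, no appeal to Behrend, no threshold or
rescaling, and no separate rounding lemma. Each translate is handled
directly, rather than on average. Moreover, the same bound for $\mu_q(g)$
proves Theorem \ref{varnavides_theorem} in a few lines, so that we do not
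have to quote Roth's theorem, on which both earlier arguments rest.

Several other ideas are borrowed. The pigeonhole argument on large Fourier
coefficients is Dirichlet's, and is used in \cite{croot03}. Random affine
maps with a second moment estimate are used in \cite{croot04, croot07}.
Lowering the number of solutions of an equation by prescribing Fourier
coefficients is a standard device; see \cite{fpz}. Our proof of Theorem
\ref{varnavides_theorem} is a counting version of the proof of Roth's
theorem by Croot and Sisask \cite{crootsisask}, which enlarges a set by a
few of its translates; see also \cite{tao}.
\bigskip

In section \ref{main_section} we derive Theorem \ref{main_theorem} from
Theorem \ref{varnavides_theorem} and two propositions. These three results
are proved in sections \ref{varnavides_section}, \ref{shift_section} and
\ref{mix_section}. Section \ref{lemma_section} contains the two Fourier
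identities we use and the construction of the coins.

\section{Proof of Theorem \ref{main_theorem}} \label{main_section}

The first proposition supplies the translates.

\begin{proposition} \label{shift_prop}
Let $S\subseteq G$ be any set, and let $m,L$ be positive integers. There are
at least $q/(mL)^{m^2}$ elements $b\in G$ such that
$$
\mu_q\left(\frac{1_S+1_{S+jb}}2\right)\ \leq\ \mu_q(S)+\frac{10}m
\quad\text{for all }0\leq j\leq L.
$$
\end{proposition}

The second says that one can improve on the average of two sets whenever
their symmetric difference contains many progressions.

\begin{proposition} \label{mix_prop}
If $A,B\subseteq G$ and $|A|=|B|\geq\rho q$, then
$$
r_q(\rho)\ \leq\ \mu_q\left(\frac{1_A+1_B}2\right)
-\frac{\mu_q(A\triangle B)}{256}+\frac2{\sqrt q}.
$$
\end{proposition}

With $\kappa$ as in Theorem \ref{varnavides_theorem}, fix an integer
$m>3072/\kappa(\epsilon\rho)$, and set
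$$
d\ =\ \frac1{2m^2},\qquad q_0\ =\ m^{2m^2}.
$$
Let $q>q_0$ and let $S$ be critical for $\rho$. For $L=\lfloor q^d\rfloor$
we have $q/(mL)^{m^2}\geq\sqrt q/m^{m^2}>1$, so Proposition
\ref{shift_prop} provides a non-zero $b$.

Let $0\leq j\leq L$ and $D=S\triangle(S+jb)$. Apply Proposition
\ref{mix_prop} with $A=S$ and $B=S+jb$. Since $r_q(\rho)=\mu_q(S)$, we get
$$
\mu_q(D)\ \leq\ 256\left(\frac{10}m+\frac2{\sqrt q}\right)
\ \leq\ \frac{3072}m\ <\ \kappa(\epsilon\rho).
$$
Theorem \ref{varnavides_theorem} now gives
$|D|<\epsilon\rho q\leq\epsilon|S|$, and therefore
$$
|S\cap(S+jb)|\ =\ |S|-\frac{|D|}2\ >\ (1-\epsilon)|S|.
$$
This proves the theorem. \hfill$\square$

\section{Proof of Theorem \ref{varnavides_theorem}}
\label{varnavides_section}

The statement is vacuous for $\rho>1$. It is therefore enough to deduce it
for $\rho$ from its truth for $4\rho/3$. Put $\kappa=\kappa(4\rho/3)$ and
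$m=\lceil160/\kappa\rceil$, and suppose that $|S|\geq\rho q$ and
$\mu_q(S)<\kappa/16$.

Let $b$ be one of the at least $q/m^{m^2}$ elements given by Proposition
\ref{shift_prop} with $L=1$. Since $1_{S\cup(S+b)}\leq 1_S+1_{S+b}$,
$$
\mu_q(S\cup(S+b))\ \leq\ 8\left(\mu_q(S)+\frac{10}m\right)\ <\ \kappa,
$$
and so $|S\cup(S+b)|<4\rho q/3\leq 4|S|/3$. Each of $S\setminus(S+b)$ and
$S\setminus(S-b)$ has $|S\cup(S+b)|-|S|<|S|/3$ elements. Hence at least
$|S|/3$ elements $x\in S$ have both $x-b\in S$ and $x+b\in S$. Summing over
$b$ gives $\mu_q(S)\geq\rho/(3m^{m^2})$. We may therefore take
$\kappa(\rho)=\min\bigl(\kappa/16,\ \rho/(3m^{m^2})\bigr)$.
\hfill$\square$
\bigskip

This value of $\kappa(\rho)$ is very small. Any better value may be used in
section \ref{main_section}, where it gives an exponent $d$ of order
$\kappa(\epsilon\rho)^2$.

\section{Proof of Proposition \ref{shift_prop}} \label{shift_section}

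Write $e(u)=\exp(2\pi iu)$, let $\|u\|$ be the distance from $u$ to the
nearest integer, and define
$$
\hat f(a)\ =\ \frac1q\sum_{x\in G}f(x)\,e(ax/q).
$$
Let $f=1_S$, so that $|\hat f(a)|\leq1$ for all $a$. For $t\in G$ let
$g=(1_S+1_{S+t})/2$. Then $\hat g(a)=\hat f(a)(1+z)/2$, where $z=e(at/q)$.
With $s=\sin^2(\pi at/q)$ we have
$$
\left(\frac{1+z}2\right)^2\frac{1+z^{-2}}2
\ =\ \frac{z+2+z^{-1}}4\cdot\frac{z+z^{-1}}2\ =\ (1-s)(1-2s),
$$
which differs from $1$ by at most $3s$. The two identities of Lemma
\ref{fourier_lemma} (section \ref{lemma_section}) therefore give
\begin{align}
|\mu_q(g)-\mu_q(S)|\ &\leq\
3\sum_{a\in G}|\hat f(a)|^2\,|\hat f(-2a)|\sin^2(\pi at/q)\nonumber\\
&\leq\ 3\max_{a\in G}\,|\hat f(-2a)|\sin^2(\pi at/q).\label{max_bound}
\end{align}

Let $\Gamma=\{a\in G:|\hat f(-2a)|>1/m\}$. As $q$ is odd, Parseval's
identity shows that $|\Gamma|\leq m^2$. Cut $[0,1)$ into $mL$ equal
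intervals, and classify each $x\in G$ by recording, for every $a\in\Gamma$,
the interval containing the fractional part of $ax/q$. Some class $X$ has at
least $q/(mL)^{m^2}$ elements. Fix $x_0\in X$, and let $b$ be any element of
$X-x_0$.

For $a\in\Gamma$ we have $\|ab/q\|\leq1/(mL)$. If $t=jb$ with
$0\leq j\leq L$, it follows that $\|at/q\|\leq1/m$, and so
$\sin^2(\pi at/q)\leq|\sin(\pi at/q)|\leq\pi/m$. For $a\notin\Gamma$ we have
$|\hat f(-2a)|\leq1/m$. Thus (\ref{max_bound}) is at most $3\pi/m<10/m$.
\hfill$\square$

\section{Proof of Proposition \ref{mix_prop}} \label{mix_section}

We need the following lemma, which is proved in section
\ref{lemma_section}.

\begin{lemma} \label{coin_lemma}
There is a random set $R\subseteq G$ such that the events $x\in R$ have
probability $1/2$ and are pairwise independent, while each non-trivial
progression lies in $R$ with probability $1/8-1/256$.
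\end{lemma}

Put $n=|A|=|B|$, $g=(1_A+1_B)/2$ and $D=A\triangle B$, and let
$$
T\ =\ (A\cap B)\ \cup\ (D\cap R).
$$
Then $\PP(x\in T)=g(x)$ for every $x$, and the event $x\in T$ depends on $R$
only when $x\in D$.

Consider a non-trivial progression $(x-y,x,x+y)$. If at most two of its
terms are in $D$, then by pairwise independence it lies in $T$ with
probability $g(x-y)g(x)g(x+y)$. If all three are in $D$, this product is
$1/8$, and the probability is smaller by $1/256$. The $q$ trivial
progressions cause an error of at most $1$ each. Summing over all
progressions, we obtain
\begin{equation} \label{count_bound}
\EE\,\mu_q(T)\ \leq\ \mu_q(g)-\frac{\mu_q(D)}{256}+\frac1q.
\end{equation}

Next, $|T|$ has mean $n$ and, again by pairwise independence, variance
$|D|/4\leq q/4$. So $Z=\bigl||T|-n\bigr|$ satisfies $\EE Z\leq\sqrt q/2$.
Adding at most $Z$ elements to $T$ produces a set of size at least
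$n\geq\rho q$, and each added element belongs to at most $3q$ progressions.
Hence, for every outcome,
$$
r_q(\rho)\ \leq\ \mu_q(T)+\frac{3Z}q.
$$
Take expectations and apply (\ref{count_bound}). Since
$1/q+3/(2\sqrt q)\leq2/\sqrt q$, the proposition follows. \hfill$\square$

\section{Technical Lemmas} \label{lemma_section}

The first identity below is Parseval's, and the second is equally standard.

\begin{lemma} \label{fourier_lemma}
For $f:G\to[0,1]$,
$$
\sum_{a\in G}|\hat f(a)|^2\ =\ \frac1q\sum_{x\in G}f(x)^2\ \leq\ 1,
\qquad
\sum_{a\in G}\hat f(a)^2\hat f(-2a)\ =\ \mu_q(f).
$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{fourier_lemma}.}
Expand the left-hand sides, and use the fact that $\sum_a e(aw/q)$ is $q$
for $w=0$ and is $0$ for all other $w\in G$. In the first sum this selects
the pairs with $x_1=x_2$, and in the second it selects the triples with
$x_1+x_2=2x_3$. \hfill$\square$
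\bigskip

\noindent{\bf Proof of Lemma \ref{coin_lemma}.}
Define $\phi:G\to[0,1]$ by
$$
\phi(x)\ =\ \frac12+\frac14\cos\frac{2\pi x}q-\frac14\cos\frac{4\pi x}q.
$$
Its only non-zero Fourier coefficients are $\hat\phi(0)=1/2$,
$\hat\phi(\pm1)=1/8$ and $\hat\phi(\pm2)=-1/8$. In particular
$\hat\phi(\pm4)=0$, because $q\geq7$. By Lemma \ref{fourier_lemma},
$$
\mu_q(\phi)\ =\ \frac18-\frac2{8^3}\ =\ \frac18-\frac1{256}.
$$

Choose $(u,v)$ uniformly from $G^2$. Given $(u,v)$, put each $x\in G$ into
$R$ independently, with probability $\phi(ux+v)$.

For $x\neq x'$ the pair $(ux+v,\,ux'+v)$ is uniform on $G^2$. As $\phi$ has
mean $1/2$, we get $\PP(x\in R)=1/2$ and $\PP(x,x'\in R)=1/4$.

For $y\neq0$ the points $x-y$, $x$, $x+y$ are distinct, and the pair
$(w,z)=(ux+v,\,uy)$ is uniform on $G^2$. So all three points lie in $R$ with
probability $\EE\,\phi(w-z)\phi(w)\phi(w+z)=\mu_q(\phi)$, as required.
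\hfill$\square$

\end{document}
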